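\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{Rem}{Remark}
\newcommand{\cO}{{\cal O}}

\begin{document}
\title{\bf Open Virtual Structure Constants of Projective Hypersurfaces and Cauchy's Integral Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jinzenji and Shimizu which computes the open virtual structure constants of a Calabi-Yau hypersurface from a solution of the inhomogeneous Picard-Fuchs equation. The proof applies Cauchy's integral formula to the shift equation of the hypergeometric series. The residue representation of the closed virtual structure constants, on which the original proof rests, is not used and follows as a corollary. We also prove their generalized mirror transformation by a single cancellation, for a sum over trees which is defined in all degrees and reduces to their A-model formulas up to degree $5$.
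\end{abstract}

\section{Introduction}

Mirror symmetry expresses the numbers of rational curves on a Calabi-Yau hypersurface through hypergeometric series \cite{CDGP,gi}. Walcher \cite{walcher} found the counterpart for disks ending on the real locus of the quintic, and his formula was proved in \cite{psw}. Jinzenji and Shimizu \cite{JS} carried this computation over to the Fermat hypersurface $M_N^k\subset CP^{N-1}$ of odd degree $k$. They introduced the open virtual structure constants $w_{disk}^{N,k}(\cO_{h^a})_{2d-1}$, which are sums of multiple residues and stand in for the one-point disk invariants on the B-model side. Their key result \cite[Theorem 1]{JS} evaluates these residues when $N=k$:
\begin{equation}
\sum_{d=1}^{\infty}w_{disk}^{k,k}(\cO_{h^a})_{2d-1}\,e^{(d-\frac12)x}
=2^a\frac{1}{\tilde L_a}\frac{d}{dx}\cdots\frac{1}{\tilde L_1}\frac{d}{dx}\frac{\tau_k}{\tilde L_0},
\qquad a=\frac{k-3}{2}.
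\label{intro}
\end{equation}
Here $\tau_k$ solves an inhomogeneous Picard-Fuchs equation, and the $\tilde L_n$ are the generating functions of the closed virtual structure constants. This formula led them to a mirror conjecture for the disk invariants, which Popa \cite{popa} confirmed by localization.

The proof of (\ref{intro}) in \cite{JS} starts from a representation of the coefficients of $\tilde L_n$ by multiple residues, which is itself a substantial theorem \cite{gm,mmg}. It then removes the $\tilde L_n$ one at a time. At each step, products of two multiple residues are merged and the result is summed by parts. The same technique is used for closed invariants in the recent paper \cite{grav}. Combined with the explicit residue calculation of \cite{JM}, it gives a second derivation of the representation of $\tilde L_n$.

Our proof needs none of these steps. The hypergeometric series satisfies a first order difference equation in its Frobenius parameter. When we apply the differential operator in (\ref{intro}) to this equation, it becomes the decomposition of a rational function into its polynomial part and a part which vanishes at infinity. The polynomial part is the symbol of the operator. Cauchy's formula extracts both parts, and its iteration is the multiple residue that defines $w_{disk}^{k,k}$.

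The ingredients have precedents. Property (\ref{norm}) below is the usual normalization of derivatives of the hypergeometric series, as in \cite{PZ}. Separating the polynomial part is a form of Birkhoff factorization \cite{CG}, and Cauchy kernels in $\hbar$ are used to verify Givental's recursion in \cite[Section 2.3]{zinger}. The substitution $y=z/(u-z)$ appears in \cite[Lemma 1]{JM}. Our contribution is the observation that together they produce the whole residue integral at once. No result of these papers is assumed.

The other theorem of \cite{JS} is the generalized mirror transformation up to degree $5$. It is proved there by comparing explicit residue formulas for the A-model amplitudes term by term, in the manner of \cite{pmth}. We write those formulas as one sum over trees and give a proof which does not depend on the degree. We take the residue formulas as the definition of the amplitudes and do not derive them from a moduli space of disks.

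This paper is organized as follows. In Section 2, we define the right hand side of (\ref{intro}) and derive the difference equation. In Section 3, we recall the open virtual structure constants and prove (\ref{intro}). Section 4 treats the generalized mirror transformation. It is not needed for the proof of (\ref{intro}).

\section{B-model Computation}

Let $k\geq 3$ be odd. We put $q=e^x$ and $\partial=\frac{d}{dx}$. All series in $q$ are formal, and statements about them are meant coefficient by coefficient. We start from the hypergeometric series:
\begin{equation}
w(x,y):=\sum_{d=0}^{\infty}c_d(y)e^{(d+y)x}=\sum_{j=0}^{\infty}w_j(x)y^j,\qquad
c_d(y):=\frac{\prod_{j=1}^{kd}(j+ky)}{\prod_{j=1}^{d}(j+y)^k}.
\end{equation}
Following \cite[Section 2]{JS}, we define the series $\tilde L_a=\tilde L_a^{k,k}(e^x)$, together with differential operators $D_a$ of order $a$, by
\begin{equation}
\tilde L_0:=w_0,\quad D_0:=\frac{1}{\tilde L_0},\qquad
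\tilde L_a:=\partial D_{a-1}w_a,\quad D_a:=\frac{1}{\tilde L_a}\,\partial D_{a-1}\qquad(a\geq1).
\label{defL}
\end{equation}
The right hand side of (\ref{intro}) is then
\begin{equation}
F_o^k(x):=2^{\frac{k-3}{2}}D_{\frac{k-3}{2}}\tau_k(x),\qquad
\tau_k(x):=\sum_{m=1,3,5,\dots}2\,\frac{(km)!!}{(m!!)^k}\,e^{\frac m2x}.
\label{defF}
\end{equation}
We introduce two power series in $q$ by
\begin{equation}
D_a\,e^{yx}=P_a(y)\,e^{yx},\qquad D_a\,w(x,y)=S_a(y)\,e^{yx}.
\label{defPS}
\end{equation}
Thus $P_a$, the symbol of $D_a$, is a polynomial in $y$ of degree at most $a$. The series $S_a(y)=\sum_d q^dc_d(y)P_a(y+d)$ is rational in $y$, with poles only at negative integers.

\begin{lem}
For all $a\geq0$, $\tilde L_a$ lies in $1+q{\bf Q}[[q]]$, so that $D_a$ is well defined, and
\begin{eqnarray}
S_a(y)&=&y^a+O(y^{a+1})\qquad(y\to0),\label{norm}\\
S_a(y)&=&P_a(y)+q\,c_1(y)\,S_a(y+1).\label{shift}
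\end{eqnarray}
\end{lem}
{\it proof)} For $a=0$, the first two assertions are clear. If $S_{a-1}=y^{a-1}+s\,y^a+O(y^{a+1})$ with $s\in{\bf Q}[[q]]$, then
\[
\partial D_{a-1}w=e^{yx}(y+\partial)S_{a-1}=(1+\partial s)\,y^a+O(y^{a+1}).
\]
Hence $\tilde L_a=1+\partial s$, and (\ref{norm}) follows. Since $c_{d+1}(y)=c_1(y)c_d(y+1)$, we have $w(x,y)=e^{yx}+c_1(y)w(x,y+1)$. Applying $D_a$ gives (\ref{shift}). $\Box$

\section{Open Virtual Structure Constants}

For a positive integer $N$ and odd $m\geq1$, we put
\begin{equation}
f_m(z):=\frac2m\cdot\frac{\prod_{j=0}^{(km-1)/2}\frac{(km-2j)z}{m}}{\prod_{j=1}^{(m-1)/2}\bigl(\frac{(m-2j)z}{m}\bigr)^N},
\qquad
g(z,u):=\frac{\prod_{j=1}^{k}\bigl(kz+j(u-z)\bigr)}{u^N}.
\end{equation}
In the notation of \cite{JS}, $g(z,u)=e^k(z,u)/(kz\,u^N)$. To a chain of variables $z_0,\dots,z_j$ with $j\geq1$, we attach
\begin{equation}
K_j:=\frac{\prod_{i=1}^{j}g(z_{i-1},z_i)}{\prod_{i=1}^{j-1}\Delta_i},\qquad \Delta_i:=2z_i-z_{i-1}-z_{i+1}.
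\end{equation}
We also fix the radii $r_0=\frac14$ and $r_i=\sqrt i$ $(i\geq1)$. They increase with $i$ and satisfy
\begin{equation}
3r_0<r_1,\qquad 2r_i>r_{i-1}+r_{i+1}\quad(i\geq1).
\label{radii}
\end{equation}
The symbol $\oint$ denotes integration of every variable $z_i$ of the integrand over $|z_i|=r_i$, with the measure $dz_i/(2\pi\sqrt{-1})$. The symbol $\oint'$ means the same with $z_0$ kept fixed.

\begin{defi}[\cite{JS}]
For $d\geq1$, the open and closed virtual structure constants are
\begin{eqnarray}
w_{disk}^{N,k}(\cO_{h^a})_{2d-1}&:=&\oint\frac{f_{2d-1}(z_0)}{z_0^N}\,z_0^a
+\sum_{\substack{m+2j=2d-1\\ m,j\geq1}}\oint\frac{f_m(z_0)}{z_0^N}\cdot\frac{K_j\,z_j^a}{\frac2mz_0+z_0-z_1},\label{open}\\
w(\cO_{h^a}\cO_{h^b})_{0,d}&:=&k\oint z_0^{a+1-N}K_d\,z_d^b.\label{closed}
\end{eqnarray}
\end{defi}

In \cite{JS}, the contours are described as residues taken in the order $z_0,z_1,\dots$, at $z_i=0$ and, for an interior variable, also at $\Delta_i=0$. Our circles enclose exactly these poles. Indeed, by (\ref{radii}), the only pole inside $|z_0|=r_0$ is $z_0=0$. Suppose that the residue in $z_{i-1}$ was taken at $z_{i-1}=cz_i$ with $0\leq c<r_{i-1}/r_i$. The possible poles in $z_i$ are then $0$ and the zeros of $\Delta_i$ and $\Delta_{i+1}$, if these factors are present. The zero $z_{i+1}/(2-c)$ of $\Delta_i$ is inside the circle, because $(2-c)r_i>r_{i+1}$. The zero of $\Delta_{i+1}$ is outside, because $2r_{i+1}-r_{i+2}>r_i$. Both enclosed poles have the form assumed for $z_{i-1}$, so the argument continues.

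We now come to the main theorem.

\begin{theorem}
For every odd $k\geq3$,
\[
F_o^k(x)=\sum_{d=1}^{\infty}w_{disk}^{k,k}(\cO_{h^{\frac{k-3}{2}}})_{2d-1}\,e^{(d-\frac12)x}.
\]
\end{theorem}
{\it proof)} Let $N=k$. For the moment $a\geq0$ is arbitrary. We put
\[
S(z,\hbar):=\hbar^aS_a(z/\hbar),\qquad P(z,\hbar):=\hbar^aP_a(z/\hbar).
\]
At $y=z/(u-z)$ we have $c_1(y)=g(z,u)$ and $y+1=u/(u-z)$. Therefore (\ref{shift}) becomes
\begin{equation}
q\,g(z,u)\,S(u,u-z)=\bigl[S(z,u-z)-z^a\bigr]-\bigl[P(z,u-z)-z^a\bigr].
\label{split}
\end{equation}
Fix $z\neq0$ and regard both sides as functions of $u$. The second bracket is a polynomial. The first bracket vanishes at $u=\infty$ by (\ref{norm}), and its poles lie on the segment from $0$ to $z$. So for $r>|z|$, Cauchy's formula gives
\begin{equation}
z^a+\frac{q}{2\pi\sqrt{-1}}\int_{|u|=r}\frac{g(z,u)\,S(u,u-z)}{\hbar+z-u}\,du=
\begin{cases}P(z,\hbar)&\mbox{if }|z+\hbar|<r,\\ S(z,\hbar)&\mbox{if }|z+\hbar|>r.\end{cases}
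\label{cauchy}
\end{equation}

We use (\ref{cauchy}) with $(z,u,r)=(z_0,z_1,r_1)$, and then substitute it repeatedly into its own integrand. The factor $S(z_i,z_i-z_{i-1})$ is given by the second case with $(u,r)=(z_{i+1},r_{i+1})$, because $|2z_i-z_{i-1}|>r_{i+1}$ by (\ref{radii}). The denominator produced at this step is $\Delta_i$. Every step brings one more factor $q$, so for $|z_0|=r_0$ we obtain
\begin{equation}
z_0^a+\sum_{j=1}^{\infty}q^j\oint'\frac{K_j\,z_j^a}{\hbar+z_0-z_1}=
\begin{cases}P(z_0,\hbar)&\mbox{if }|z_0+\hbar|<r_1,\\ S(z_0,\hbar)&\mbox{if }|z_0+\hbar|>r_1.\end{cases}
\label{chain}
\end{equation}

Now let $a=\frac{k-3}{2}$. The value $\hbar=2z_0/m$ falls under the first case, since $3r_0<r_1$, and $P(z_0,2z_0/m)=(2z_0/m)^aP_a(\frac m2)$. Collecting the factors of $f_m$, we also have
\[
\frac{f_m(z_0)}{z_0^k}=\frac2m\cdot\frac{(km)!!}{(m!!)^k}\Bigl(\frac{m}{z_0}\Bigr)^{a+1}.
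\]
Hence, by (\ref{open}) and (\ref{chain}),
\begin{eqnarray*}
\sum_{d=1}^{\infty}w_{disk}^{k,k}(\cO_{h^a})_{2d-1}\,q^{d-\frac12}
&=&\sum_{m\ {\rm odd}}q^{\frac m2}\oint\frac{f_m(z_0)}{z_0^k}\,P\Bigl(z_0,\frac{2z_0}{m}\Bigr)\\
&=&2^a\sum_{m\ {\rm odd}}2\,\frac{(km)!!}{(m!!)^k}\,P_a\Bigl(\frac m2\Bigr)e^{\frac m2x}.
\end{eqnarray*}
By (\ref{defPS}), the last expression is $2^aD_a\tau_k=F_o^k$. $\Box$

\medskip
The second case of (\ref{chain}) gives the residue representation of \cite{gm,mmg}. In particular, Theorem 1 holds whether $\tilde L_n$ is defined by (\ref{defL}) or by residues.

\begin{cor}
For $N=k$ and $n\geq0$,
\[
\tilde L_n=1+\sum_{d=1}^{\infty}\frac dk\,w(\cO_{h^{k-2-n}}\cO_{h^{n-1}})_{0,d}\,q^d.
\]
\end{cor}
{\it proof)} Let $n\geq1$, and let $s$ be the coefficient of $y^n$ in $S_{n-1}$, so that $\tilde L_n=1+\partial s$. We take $a=n-1$ in (\ref{chain}) and compare the coefficients of $1/\hbar$ at $\hbar=\infty$. This gives $s\,z_0^n=\sum_{d\geq1}q^d\oint'K_d\,z_d^{n-1}$. Dividing by $z_0^{n+1}$ and integrating over $z_0$, we obtain the assertion.

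For $n=0$, put $P_{-1}:=1/y$ and $S_{-1}:=\sum_{d\geq0}q^dc_d(y)/(y+d)$. They satisfy (\ref{norm}) and (\ref{shift}), and the coefficient $s$ of $y^0$ in $S_{-1}$ satisfies $\tilde L_0=1+\partial s$. Here $P(z,\hbar)=1/z$, and the proof of (\ref{chain}) applies unchanged with $a=-1$. $\Box$

\begin{Rem}
For the quintic, $\tilde L_0=1+120q+\cdots$, $\tilde L_1=1+770q+\cdots$ and $\tau_5=30q^{1/2}+\frac{50050}{3}q^{3/2}+\cdots$. Hence $F_o^5=30q^{1/2}+16150q^{3/2}+\cdots$. In degree $3$, the two integrals in (\ref{open}) are $50050$ and $-33900$, whose sum is $16150$.
\end{Rem}

\section{Proof of the Generalized Mirror Transformation}

In this section, $N$ is arbitrary and $\nu:=k-N$. We first write the A-model amplitudes as a sum over trees, with the vertex factors of Kontsevich \cite{kont}.

Let $m\geq1$ be odd and let $\Gamma$ be a finite tree with root $o$ and edge set $E(\Gamma)$. A vertex $v$ at distance $i$ from $o$ carries a variable $z_v$, which is integrated over $|z_v|=r_i$. We denote the parent of $v$ by $v^-$. Each neighbour $v'$ of $v$ gives a flag at $v$ with $\omega=z_v-z_{v'}$. The root has one more flag, with $\omega=2z_o/m$. Let $n_v$ be the number of flags at $v$, and put
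\[
\Omega_v:=\sum_{{\rm flags\ at}\ v}\omega^{-1},\qquad V_v:=\Omega_v^{\,n_v-3}\prod_{{\rm flags\ at}\ v}\omega^{-1}.
\]
For $n_v=1,2,3$, the factor $V_v$ is $\omega$, $1/(\omega+\omega')$ and $1/(\omega\omega'\omega'')$ respectively. By the choice of the radii, it has no pole on the contour.

\begin{defi}
\begin{equation}
\Bigl\langle\prod_{i=1}^n\cO_{h^{a_i}}\Bigr\rangle_{disk,2d-1}:=
\sum_{m,\Gamma}\frac{1}{|{\rm Aut}\,\Gamma|}\oint\frac{f_m(z_o)}{z_o^N}
\prod_{v\neq o}g(z_{v^-},z_v)\prod_vV_v\prod_{i=1}^n\Bigl(\sum_vz_v^{a_i}\Omega_v\Bigr),
\label{tree}
\end{equation}
where the sum runs over $m$ and isomorphism classes of rooted trees with $m+2|E(\Gamma)|=2d-1$.
\end{defi}

The factor attached to an insertion can be written as
\begin{equation}
\sum_vz_v^a\,\Omega_v=\frac m2z_o^{a-1}+\sum_{v\neq o}\frac{z_v^a-z_{v^-}^a}{z_v-z_{v^-}}.
\label{insertion}
\end{equation}
Thus in degrees $1$, $3$ and $5$, the sum (\ref{tree}) consists of the one, two and four integrals listed in \cite[Proposition 1]{JS}. The contours also agree. For chains this was checked in Section 3. For the tree with two edges at the root, the integrand has poles only along $z_v=0$.

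Let
\[
t_p:=\frac1k\,w(\cO_{h^{N-3-\nu p}}\cO_{h^0})_{0,p}=\oint z_0^{-2-\nu p}K_p\qquad(p\geq1).
\]
If $1+\nu p<0$, then $t_p=0$, because the integrand is holomorphic in the disk $|z_0|\leq r_0$.

\begin{theorem}
For all $d\geq1$ and $a\geq0$, the amplitudes (\ref{tree}) satisfy
\begin{equation}
w_{disk}^{N,k}(\cO_{h^a})_{2d-1}=\sum_{n\geq0}\frac1{n!}\sum_{\substack{p_1,\dots,p_n\geq1\\ p:=p_1+\cdots+p_n<d}}
\Bigl\langle\cO_{h^a}\prod_{j=1}^n\cO_{h^{1+\nu p_j}}\Bigr\rangle_{disk,2d-2p-1}\prod_{j=1}^nt_{p_j}.
\label{gmt}
\end{equation}
\end{theorem}
Grouping the sequences $(p_1,\dots,p_n)$ into partitions turns (\ref{gmt}) into the formula of \cite[Conjecture 2]{JS}. The cases $2d-1\leq5$ are \cite[Theorem 2]{JS}.

\medskip\noindent
{\it proof)} Put $t(z):=\sum_{p\geq1}t_pq^pz^{1+\nu p}$. We first note that
\begin{equation}
t(z_0)=\sum_{p\geq1}q^p\oint'K_p,
\label{tchain}
\end{equation}
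and that this remains true when every radius $r_i$ is replaced by $r_{i+l}$ for a fixed $l$. Indeed, rotating all the variables shows that $\oint'K_p$ is a constant times $z_0^{1+\nu p}$. The constant is $\oint z_0^{-2-\nu p}K_p$. It does not depend on $l$, because the strictly concave sequences of positive radii form a convex set, on which no $\Delta_i$ vanishes.

We multiply the right hand side of (\ref{gmt}) by $q^{d-1/2}$, sum over $d$, and expand the last product in (\ref{tree}) by choosing a vertex for each insertion. The result is a sum over $m$ and rooted trees with legs, each divided by the order of its automorphism group. One leg has weight $z_v^a$, and all the others, called $t$-legs, have weight $t(z_v)$. An edge has weight $qg$, and the root has the extra weight $q^{m/2}f_m(z_o)/z_o^N$. The vertex factor is $V_v$, where $n_v$ now counts legs as well as flags.

We call the path from the root to the leg $z_v^a$ the {\it spine}. A {\it branch} at $v$ is one of the following.
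\begin{itemize}
\item A $t$-leg at $v$. We give it the weight $t(z_v)$ and put $\xi:=0$.
\item An edge off the spine from $v$ to a child $v'$, together with everything beyond it. We put $\xi:=1/(z_v-z_{v'})$. The weight is $\xi$ times the weights of its edges, legs and vertices other than $v$, divided by the order of its automorphism group.
\end{itemize}
Let $\int d\mu$ denote the weighted sum over all branches at $v$, with their variables integrated and $z_v$ fixed. We put $M:=\int1\,d\mu$.

Apart from its branches, $v$ has $b$ flags and legs, where $b=2$ on the spine and $b=1$ elsewhere. Let $\Omega'$ be their contribution to $\Omega_v$. Up to a factor independent of the branches, the sum over all ways of attaching $n$ branches to $v$ is
\begin{equation}
\frac1{n!}\int(\Omega'+\xi_1+\cdots+\xi_n)^{n+b-3}\,d\mu_1\cdots d\mu_n.
\label{vertex}
\end{equation}
If $n+b\geq3$, the integrand is a polynomial of degree less than $n$. Each of its monomials omits some $\xi_i$, so (\ref{vertex}) is a multiple of $M$. (This is the familiar count $\dim\overline M_{0,n+b}<n$ from localization computations such as \cite{gi}.)

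We claim that $M=0$ at every distance from the root. Clearly $M\equiv0$ modulo $q$. Assume that $M\equiv0$ modulo $q^s$. A branch which is not a leg starts with an edge, and so carries a factor $q$. To compute $M$ modulo $q^{s+1}$, we may therefore discard the terms with $n\geq2$ at each successive vertex of the branch. Besides the single leg, what remains are chains $z_0=z_v,z_1,\dots,z_p$. Their last vertex is either bare, with factor $z_p-z_{p-1}$, or has one $t$-leg, with factor $t(z_p)$. Hence
\[
M\equiv t(z_0)+\sum_{p\geq1}q^p\oint'\frac{K_p}{z_0-z_1}\bigl(z_p-z_{p-1}+t(z_p)\bigr).
\]
We substitute (\ref{tchain}) and use $K_i(z_0,\dots,z_i)K_{p-i}(z_i,\dots,z_p)=\Delta_iK_p$. This gives
\[
M\equiv\sum_{p\geq1}q^p\oint'\frac{K_p}{z_0-z_1}\Bigl((z_0-z_1)+(z_p-z_{p-1})+\sum_{i=1}^{p-1}\Delta_i\Bigr)\pmod{q^{s+1}}.
\]
The bracket telescopes to zero, which proves the claim.

Consequently (\ref{vertex}) vanishes on the spine unless $n=0$, and only the bare spines $z_0,\dots,z_j$ contribute. For $j\geq1$, their vertex factors are $1/(\frac2mz_0+z_0-z_1)$ at the root, $1/\Delta_i$ in the interior and $1$ at the end. For $j=0$, the only vertex factor is $1$. These are exactly the terms of (\ref{open}). $\Box$

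\begin{Rem}
Let $N=k$. By (\ref{insertion}), an insertion of $\cO_h$ multiplies an amplitude of degree $2d-1$ by $d-\frac12$. By Corollary 1, $t=x+\sum_pt_pe^{px}$ satisfies $\partial t=\tilde L_1$, so it is the mirror map. Theorems 1 and 2 then give
\[
F_o^k(x)=\sum_{d=1}^{\infty}\langle\cO_{h^{\frac{k-3}{2}}}\rangle_{disk,2d-1}\,e^{(d-\frac12)t}.
\]
This is the formula of \cite[Conjecture 1]{JS} for the amplitudes (\ref{tree}). For invariants defined by localization, it is the theorem of \cite{popa}. For general $N$ and $k$, we do not claim that (\ref{tree}) equals a geometrically defined invariant in degree $7$ or higher.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{CDGP} P. Candelas, X. de la Ossa, P. Green, L. Parkes, {\it A pair of Calabi-Yau manifolds as an exactly soluble superconformal theory}, Nucl. Phys. B359 (1991), 21--74.
\bibitem{CG} T. Coates, A. Givental, {\it Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.
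\bibitem{gi} A. Givental, {\it Equivariant Gromov-Witten invariants}, Internat. Math. Res. Notices (1996), no. 13, 613--663.
\bibitem{gm} M. Jinzenji, {\it Gauss-Manin system and the virtual structure constants}, arXiv:math/0109039.
\bibitem{pmth} M. Jinzenji, {\it Direct proof of mirror theorem of projective hypersurfaces up to degree 3 rational curves}, arXiv:0902.3863.
\bibitem{mmg} M. Jinzenji, {\it Mirror map as generating function of intersection numbers: toric manifolds with two K\"ahler forms}, Comm. Math. Phys. 323 (2013), 747--811.
\bibitem{grav} M. Jinzenji, {\it Correspondence between gravitational virtual structure constants and gravitational Gromov-Witten invariants of projective Calabi-Yau hypersurfaces}, arXiv:2611.37147.
\bibitem{JM} M. Jinzenji, K. Matsuzaka, {\it Period integrals (Givental's $I$-function) of Calabi-Yau hypersurface in $CP^{N-1}$ and intersection numbers of moduli space of quasimaps from $CP^1$ with two marked points to $CP^{N-1}$}, arXiv:2206.06591.
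\bibitem{JS} M. Jinzenji, M. Shimizu, {\it Open virtual structure constants and mirror computation of open Gromov-Witten invariants of projective hypersurfaces}, arXiv:1108.4766.
\bibitem{kont} M. Kontsevich, {\it Enumeration of rational curves via torus actions}, in: The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 1995, 335--368.
\bibitem{psw} R. Pandharipande, J. Solomon, J. Walcher, {\it Disk enumeration on the quintic 3-fold}, J. Amer. Math. Soc. 21 (2008), 1169--1209.
\bibitem{popa} A. Popa, {\it Localization computation of one-point disk invariants of projective Calabi-Yau complete intersections}, arXiv:1306.4047.
\bibitem{PZ} A. Popa, A. Zinger, {\it Mirror symmetry for closed, open, and unoriented Gromov-Witten invariants}, arXiv:1010.1946.
\bibitem{walcher} J. Walcher, {\it Opening mirror symmetry on the quintic}, Comm. Math. Phys. 276 (2007), 671--689.
\bibitem{zinger} A. Zinger, {\it Genus-zero two-point hyperplane integrals in the Gromov-Witten theory}, arXiv:0705.2725.
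\end{thebibliography}

\end{document}
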